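\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}(2)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Gradient structure of a centro-equiaffine flow]
{The fourth-order area-preserving centro-equiaffine curve flow as a gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Jiang, Pan and Zhang that
their fourth-order area-preserving flow deforms every smooth, origin-symmetric,
strictly convex curve to a circle modulo $\SL$. In the centro-equiaffine
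arc-length parameter, the squared affine support function turns out to evolve by
the gradient flow of an energy that controls its second derivative. The argument
also shows that the curves converge exponentially to a fixed ellipse.
\end{abstract}

\subjclass[2020]{53A15, 53E40, 35K55}
\keywords{centro-equiaffine geometry; fourth-order curve flow; gradient flow;
exponential convergence}

\maketitle

\section{Introduction}

This paper concerns the area-preserving curve flow recently introduced by Jiang,
Pan and Zhang \cite{JPZ26}. The flows of Gage \cite{Gag86} and Huisken
\cite{Hui87} fix the enclosed area or volume by means of a nonlocal term. Guan and
Li \cite{GL15} achieved the same effect with a local speed, namely the integrand of
a Minkowski formula. The flow of \cite{JPZ26} carries this idea over to affine plane
geometry, where earlier work includes the affine curve shortening flow
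\cite{ST94}, the affine curve-lengthening flow \cite{And99}, and the centro-affine
$p$-flows \cite{Sta12,Iva14}.

Let $\gamma$ be a smooth closed plane curve that is strictly convex, by which we
mean embedded with positive curvature. Write $[\cdot,\cdot]$ for the determinant,
and let $s$ be the equi-affine arc length, so that $[\gamma_s,\gamma_{ss}]=1$. The
affine normal, affine curvature and affine support function are
\[
\N=\gamma_{ss},\qquad \K=[\gamma_{ss},\gamma_{sss}],\qquad
\sigma=[\gamma,\gamma_s].
\]
The flow in question is
\begin{equation}\label{flow}
\frac{\partial\gamma}{\partial t}=(1-\sigma\K)\,\N,\qquad \gamma(\cdot,0)=\gamma_0 .
\end{equation}

Since \eqref{flow} has order four, the main difficulty is to keep $\sigma$ away from
$0$ and $\infty$ without a maximum principle. In \cite{JPZ26} this is done by
estimating the evolution of $\oint\K\,ds$ and running a continuity argument, which
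closes because $147/22<66/\pi^2$. That proof uses the affine isoperimetric,
Blaschke--Santal\'o and Aleksandrov--Fenchel inequalities. It continues with
Gagliardo--Nirenberg estimates, a separate proof that convexity is preserved, and a
compactness argument after a time-dependent normalization in $\SL$.

We give a shorter proof of the main result \cite[Theorem 1.2]{JPZ26}, in the
following stronger form.

\begin{thm}\label{main}
Let $\gamma_0$ be a smooth, closed, origin-symmetric, strictly convex curve
enclosing area $A_0$. Then \eqref{flow} has a unique smooth solution for all
$t\ge0$. The curves $\gamma(\cdot,t)$ are strictly convex, origin-symmetric and of
area $A_0$. There is a fixed $L\in\SL$ such that, as $t\to+\infty$, the curves
$L^{-1}\gamma(\cdot,t)$ converge exponentially in every $C^k$ norm to the round
circle of area $A_0$ centered at the origin.
\end{thm}

The new observation is that, in the parameter $dx=\sigma\,ds$, the function
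$w=\sigma^2$ evolves by a weighted $L^2$-gradient flow of
\[
\E=\int\bigl(w_{xx}^2-4w^{-3/2}w_x^2\bigr)\,dx .
\]
One integration by parts turns the monotonicity of $\E$ into a bound for $w_x$ and
$\log w$. After that, Leibniz' rule is enough to estimate all higher derivatives.
Apart from elementary calculus, the only result we quote is short-time existence
for quasilinear parabolic equations.

Several ingredients come from earlier work. The description of curve motions in the
parameter $x$ is due to Pinkall \cite{Pin95}, and we recover the curve from its
curvature as Terng and Wu \cite[Section 2]{TW13} do for the KdV flow. From
\cite{JPZ26} we take the monotonicity of $\oint\sigma^{-2}ds$, its use in
controlling higher derivatives, and the use of a point where $\sigma$ has a known
value; these facts are proved again below. The energy $\E$ is analogous to
$\int u_{xx}^2\,dx$ for the lubrication-type equation $u_t=-u^nu_{xxxx}$
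(cf.\ \cite{Ber96}). Deducing positivity from a derivative bound and the integral
of a negative power is a familiar device for thin films \cite{BF90}.

The paper is arranged as follows. Section~\ref{sec:pre} sets up the parameter $x$
and proves the one geometric inequality we need. Section~\ref{sec:basic} reduces
the flow to a scalar equation and finds two monotone quantities. We bound $\sigma$
in Section~\ref{sec:bound}, estimate its derivatives in Section~\ref{sec:energy},
and prove Theorem~\ref{main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

By an \emph{oval} we mean a smooth, closed, positively oriented, strictly convex
curve with the origin in its interior. On an oval $\sigma>0$, so we may define the
\emph{centro-equiaffine arc length} $x$ by $dx=\sigma\,ds$. Then
$[\gamma,\gamma_x]=1$, so $x$ is twice the area swept out by the position vector.
Differentiating gives $[\gamma,\gamma_{xx}]=0$, and hence
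\begin{equation}\label{hill}
\gamma_{xx}=-q\gamma,\qquad q=[\gamma_x,\gamma_{xx}]=\sigma^{-3}=w^{-3/2},
\qquad\text{where } w:=\sigma^2 .
\end{equation}
Conversely, let $\gamma$ be a closed curve that winds once around the origin and
satisfies $[\gamma,\gamma_x]=1$ and $\gamma_{xx}=-q\gamma$ with $q>0$. Its polar
angle is strictly increasing and its curvature is positive, so it is an oval.

From $\gamma_{sss}=-\K\gamma_s$ we get $1-\sigma\K=\sigma_{ss}$. Since
$\partial_s=\sigma\partial_x$, we have $\sigma_{ss}=\frac12\sigma w_{xx}$ and
$\N=\frac12w_x\gamma_x-\sigma^{-1}\gamma$. Therefore
\begin{equation}\label{velocity}
(1-\sigma\K)\,\N=-\tfrac12w_{xx}\,\gamma+\tfrac14\sigma w_xw_{xx}\,\gamma_x .
\end{equation}

The flow \eqref{flow} is invariant under the scaling
$\gamma\mapsto\mu\,\gamma(\cdot,\mu^{-4/3}t)$, $\mu>0$, so from now on we assume
$A_0=\pi$. An origin-symmetric oval of area $\pi$ satisfies
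$\gamma(x+\pi)=-\gamma(x)$, and its functions $q$ and $w$ are $\pi$-periodic. Unless
indicated otherwise, integrals and the $L^2$ norm $\|\cdot\|$ are taken over
$[0,\pi]$ with respect to $dx$.

\subsection{An Affine Geometric Inequality}

Set
\[
D:=\int(1-q)\,dx=\pi-\frac12\oint\sigma^{-2}\,ds .
\]
The inequality $D\ge0$ below is the planar Blaschke--Santal\'o inequality; see
\cite{Tab11} for its known relation to Hill's equation. The proof is the classical
Sturm--Picone comparison.

\begin{lem}\label{sturm}
On an origin-symmetric oval of area $\pi$, the function $q$ takes the value $1$, and
\[
0\le D\le 2\pi^3\max|q-1|^2 .
\]
\end{lem}

\begin{proof}
Fix $a\in\R$, and on $I=[a,a+\pi]$ put
\[
y(x)=[\gamma(a),\gamma(x)],\qquad f(x)=\sin(x-a),\qquad W=f'y-fy'.
\]
Both $y$ and $f$ are positive inside $I$ and have simple zeros at its endpoints. So
$f/y$ is bounded and $W$ vanishes at the endpoints. As $y''=-qy$,
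\[
W'=(q-1)fy,\qquad \Bigl(\frac{fW}{y}\Bigr)'=(q-1)f^2+\frac{W^2}{y^2}.
\]
Integrating the first identity over $I$ shows that $q-1$ has a zero. Integrating
the second gives
\begin{equation}\label{picone}
\int_I(1-q)\sin^2(x-a)\,dx=\int_I\frac{W^2}{y^2}\,dx .
\end{equation}
Since $y$ is concave, for each $x\in I$ we have $y\le y(x)$ on one of the intervals
$[a,x]$ and $[x,a+\pi]$. Integrating $W'$ over that interval yields
$|W(x)|\le\pi y(x)\max|q-1|$. Thus \eqref{picone} lies between $0$ and
$\pi^3\max|q-1|^2$. Adding the cases $a=0$ and $a=\pi/2$ finishes the proof.
\end{proof}

\section{Basic properties of the flow}\label{sec:basic}

By a solution we mean a smooth family of ovals. (Keeping the origin inside is no
restriction, since Proposition~\ref{bound} will bound $\sigma$ from below.) In view
of \eqref{velocity}, the flow \eqref{flow} and the flow
\begin{equation}\label{gauge}
\gamma_t=-\tfrac12w_{xx}\,\gamma+w_x\,\gamma_x
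\end{equation}
differ by a tangential velocity, so each is a reparametrization of the other.

The advantage of \eqref{gauge} is that it preserves the parameter $x$. Indeed, let
$p$ be a time-independent parameter and $J=[\gamma,\gamma_p]$, so that
$\partial_x=J^{-1}\partial_p$. By \eqref{hill} and \eqref{gauge},
\[
\partial_x(\gamma_t)=-\bigl(qw_x+\tfrac12w_{xxx}\bigr)\gamma+\tfrac12w_{xx}\,\gamma_x ,
\]
and hence $J_t/J=[\gamma_t,\gamma_x]+[\gamma,\partial_x(\gamma_t)]=0$. We therefore
take $p=x$ at $t=0$, and then $p=x$ for all $t$. The matrix $F$ with columns
$\gamma,\gamma_x$ now satisfies
\begin{equation}\label{frame}
F_x=FU,\qquad F_t=FV,
\end{equation}
where
\[
U=\begin{pmatrix}0&-q\\1&0\end{pmatrix},\qquad
V=\begin{pmatrix}-\frac12w_{xx}&-qw_x-\frac12w_{xxx}\\[2pt]
w_x&\frac12w_{xx}\end{pmatrix}.
\]
The compatibility condition for \eqref{frame} is $U_t-V_x=UV-VU$. Three of its four
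entries hold identically, and the upper right entry reads
\begin{equation}\label{qt}
q_t=\tfrac12w_{xxxx}+2qw_{xx}+q_xw_x .
\end{equation}
Since $q=w^{-3/2}$, this is the same as
\begin{equation}\label{wt}
w_t=-\tfrac13w^{5/2}w_{xxxx}-\tfrac43ww_{xx}+w_x^2 .
\end{equation}

We use the following special case of \cite[Theorem 1.1]{MM12}: if $a>0$ and $b$ are
smooth functions, then the equation
$u_t=-a(u)u_{xxxx}+b(u,u_x,u_{xx},u_{xxx})$ on a circle has a unique smooth solution
for a short time, for any smooth initial datum. Applied to $u=\log w$, it shows
that \eqref{wt} has a unique maximal smooth positive solution $w$ on
$(\R/2\pi\mathbb Z)\times[0,T)$ whose initial value is the function $\sigma^2$ of
$\gamma_0$. By uniqueness, $w$ is $\pi$-periodic in $x$.

\begin{prop}[Local existence and uniqueness]\label{local}
The flow \eqref{gauge} has a unique solution on $[0,T)$ starting at $\gamma_0$. It
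consists of origin-symmetric ovals of area $\pi$, and its affine support function
is $\sqrt w$.
\end{prop}

\begin{proof}
Form $q=w^{-3/2}$, $U$ and $V$ from $w$. For each $x$, solve the linear ordinary
differential equation $F_t=FV$ on $[0,T)$ with
$F(x,0)=(\gamma_0(x),\gamma_0'(x))$. Since $V$ is trace-free, $\det F=1$. The
matrices
\[
F_x-FU\qquad\text{and}\qquad F(x+\pi,t)+F(x,t)
\]
both solve $G_t=GV$, the first by compatibility and the second by periodicity. They
vanish at $t=0$, hence for all $t$. So the first column $\gamma$ of $F$ satisfies
\eqref{gauge} together with
\[
[\gamma,\gamma_x]=1,\qquad\gamma_{xx}=-q\gamma,\qquad\gamma(x+\pi,t)=-\gamma(x,t).
\]
It never meets the origin, so its winding number remains $1$. By
Section~\ref{sec:pre} it is an origin-symmetric oval of area $\pi$ with
$\sigma^2=w$. Any other solution also satisfies \eqref{frame} and hence \eqref{wt},
so it has the same $w$ and the same $F$.
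\end{proof}

\subsection{Monotone Quantities}

The next proposition is the key to the proof. Recall that
$\E=\int(w_{xx}^2-4qw_x^2)\,dx$.

\begin{prop}\label{monotone}
Along the flow,
\[
\frac{d\E}{dt}=-6\int w^{-5/2}w_t^2\,dx,\qquad
\frac{dD}{dt}=-\frac32\int w^{-5/2}w_x^2\,dx .
\]
\end{prop}

\begin{proof}
As $q$ is a function of $w$, we have $q_tw_x=q_xw_t$. Integrating by parts and
using \eqref{qt},
\begin{align*}
\frac{d\E}{dt}
&=\int\bigl(2w_{xx}w_{xxt}-8qw_xw_{xt}-4q_tw_x^2\bigr)\,dx\\
&=\int\bigl(2w_{xxxx}+8qw_{xx}+4q_xw_x\bigr)w_t\,dx
=4\int q_tw_t\,dx .
\end{align*}
Likewise, $dD/dt=-\int(2qw_{xx}+q_xw_x)\,dx=\int q_xw_x\,dx$. Both formulas now
follow from $dq/dw=-\frac32w^{-5/2}$.
\end{proof}

\section{Bounding the affine support function}\label{sec:bound}

\begin{prop}\label{bound}
Let $M=\bigl(2\pi\E(0)+64\pi^2\bigr)^{1/2}$. Then, for all $t\in[0,T)$,
\[
|w_x|\le M,\qquad |\log w|\le\pi M .
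\]
\end{prop}

\begin{proof}
By Lemma~\ref{sturm}, $\int q\,dx\le\pi$. H\"older's inequality gives
\[
\int w^{-1}dx=\int q^{2/3}dx\le\pi .
\]
An integration by parts shows that $\int qw_x^2\,dx=2\int w^{-1/2}w_{xx}\,dx$.
Hence, by Proposition~\ref{monotone},
\[
\E(0)\ge\E(t)=\int\bigl(w_{xx}^2-8w^{-1/2}w_{xx}\bigr)dx
\ge\int\bigl(\tfrac12w_{xx}^2-32w^{-1}\bigr)dx\ge\tfrac12\|w_{xx}\|^2-32\pi .
\]
Since $w_x$ has a zero, $|w_x|\le\sqrt\pi\,\|w_{xx}\|\le M$. By Lemma~\ref{sturm},
$\log w$ also has a zero, so $|\log w|\le\int|w_x|\,w^{-1}dx\le\pi M$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

In what follows, $c$ and $C$ are positive constants depending only on $\gamma_0$,
while $C_k$ may also depend on $k$. We write $\partial=\partial_x$.

\begin{prop}\label{decay}
There is $\lambda=\lambda(\gamma_0)>0$ such that, for every $k$,
\[
\|w(\cdot,t)-1\|_{C^k}\le C_ke^{-\lambda t}\qquad\text{on }[0,T).
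\]
\end{prop}

\begin{proof}
By Lemma~\ref{sturm} and Proposition~\ref{bound},
$D\le2\pi^3\bigl(\int|q_x|\,dx\bigr)^2\le C\|w_x\|^2$. Together with
Proposition~\ref{monotone}, this gives a $\lambda\in(0,\frac12]$ such that
\begin{equation}\label{Dt}
-\frac{dD}{dt}\ge c\|w_x\|^2\ge4\lambda D .
\end{equation}

Let $k\ge3$, and assume that $w$ is bounded in $C^{k-2}$ uniformly in $t$. For $k=3$
this is Proposition~\ref{bound}. Differentiating \eqref{wt}, we write
\[
\partial^{k-2}w_t=-\tfrac13w^{5/2}\,\partial^{k+2}w+R .
\]
By Leibniz' rule, $R$ is a linear combination of the products
\[
\partial^i(w^{5/2})\,\partial^{k+2-i}w\quad(1\le i\le k-2),\qquad
\partial^iw\,\partial^{k-i}w\quad(0\le i\le k/2).
\]
In each product the first factor has at most $k-2$ derivatives, so it is bounded.
The second factor is $\partial^jw$ with $1\le j\le k+1$. Wirtinger's inequality
therefore gives $\|R\|\le C_k\|\partial^{k+1}w\|$. For $Y=\|\partial^kw\|^2$ we
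obtain
\begin{align*}
\frac{dY}{dt}=2\int\partial^{k+2}w\;\partial^{k-2}w_t\,dx
&\le-c\|\partial^{k+2}w\|^2+C_k\|\partial^{k+1}w\|^2\\
&\le-Y+C_k\|w_x\|^2 .
\end{align*}
The last step follows from Parseval's identity, because the polynomial
$-c\,m^{2k+2}+C_km^{2k}+m^{2k-2}$ in the frequency $m$ is bounded above.

By \eqref{Dt}, there is a constant $B=B(\gamma_0,k)>0$ with
$dY/dt\le-Y-B\,dD/dt$. Using \eqref{Dt} once more,
\[
\frac{d}{dt}(Y+2BD)\le-Y+B\frac{dD}{dt}\le-2\lambda\,(Y+2BD).
\]
Since $D\ge0$, it follows that $\|\partial^kw\|\le C_ke^{-\lambda t}$. Each of the
functions $w-1,\partial w,\dots,\partial^{k-1}w$ has a zero, so successive
integration yields $\|w-1\|_{C^{k-1}}\le C_ke^{-\lambda t}$. In particular $w$ is
bounded in $C^{k-1}$, and the induction continues.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $T<\infty$. By Propositions~\ref{bound} and~\ref{decay} and equation
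\eqref{wt}, $w$ is bounded away from zero and $w_t$ is bounded in every $C^k$. So
$w(\cdot,t)$ converges smoothly to a positive function as $t\to T$, and short-time
existence extends $w$ beyond $T$, a contradiction. Hence $T=\infty$.
Proposition~\ref{local} now provides a unique global solution, consisting of
origin-symmetric ovals of area $\pi$.

By Proposition~\ref{decay}, $\|V\|_{C^k}\le C_ke^{-\lambda t}$. Gronwall's inequality
applied to $F_t=FV$ shows that $F$ is uniformly bounded, and then $F_x=FU$ bounds
all its $x$-derivatives. Thus $\|F_t\|_{C^k}\le C_ke^{-\lambda t}$, and $F$ converges
exponentially in every $C^k$ to some $F_\infty$ with $\det F_\infty=1$. As $q\to1$,
the limit curve satisfies $\gamma_\infty''=-\gamma_\infty$, that is,
\[
\gamma_\infty(x)=L\begin{pmatrix}\cos x\\ \sin x\end{pmatrix},\qquad
L=F_\infty(0)\in\SL .
\]
So $L^{-1}\gamma(\cdot,t)$ converges exponentially to the unit circle.

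Finally, the convergence also holds in the original parametrization. By
\eqref{velocity}, the solution of \eqref{flow} is $\gamma(\phi(p,t),t)$, where
\[
\phi_t=\beta(\phi,t),\qquad\phi(p,0)=p,\qquad\beta=\tfrac14\sigma w_xw_{xx}-w_x .
\]
Here $\|\beta\|_{C^k}\le C_ke^{-\lambda t}$ for every $k$. Differentiating in $p$ and
applying Gronwall's inequality, we see that $\phi$ and $\log\phi_p$ converge
exponentially in every $C^k$. Hence $\phi(\cdot,t)$ converges to a diffeomorphism of
the circle, and the theorem is proved.
\end{proof}

\end{document}
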